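\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Ord}{\mathrm{O}}

\title{Computing Valuations of the Dieudonn\'e Determinants by Deflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oki proved that two algorithms, combinatorial relaxation and matrix expansion,
compute the valuation of the Dieudonn\'e determinant of an $n\times n$ matrix
over a split discrete valuation skew field. Given an upper bound $M$ on the
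answer, they take $\Ord(M^3n^2+M^2n^\omega+Mn^{2.5})$ and
$\Ord(M^3n^2+M^\omega n^\omega)$ time, respectively. We give a short proof of
both statements. It rests on a single operation, deflation, which lowers the
valuation by a known amount and uses up one term of the $\pi$-adic expansion.
Iterating the operation is the first algorithm, and following its effect on
ranks yields the second. The Smith--McMillan form, linear programming duality
and Legendre conjugacy are not needed. The same argument gives an algorithm
running in $\Ord(M^3n^2+Mn^\omega)$ time, which meets both bounds at once.
\end{abstract}

\section{Introduction}

A \emph{discrete valuation skew field} (DVSF) is a skew field $F$ together with
a surjection $v\colon F\to\mathbb Z\cup\{+\infty\}$ such that, for all
$a,b\in F$,
\begin{enumerate}[label=(V\arabic*),leftmargin=3.5em]
\item $v(ab)=v(a)+v(b)$,
\item $v(a+b)\ge\min\{v(a),v(b)\}$,
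\item $v(a)=+\infty$ exactly when $a=0$.
\end{enumerate}
A nonsingular matrix $A\in F^{n\times n}$ has a \emph{Dieudonn\'e determinant}
$\Det A$, which is a nonzero element of $F$ taken modulo
commutators~\cite{Dieudonne}. Commutators have valuation zero, so
$\zeta(A):=v(\Det A)$ is an integer. For singular $A$ we put
$\zeta(A):=+\infty$.

Two examples with $v=-\deg$ motivate the computation of $\zeta$. For a matrix
of differential operators, $\deg\Det$ counts the independent solutions of the
associated system~\cite{Taelman}. For a polynomial matrix whose coefficients
are affine in noncommuting symbols, computing $\deg\Det$ is the
\emph{noncommutative weighted Edmonds' problem} (nc-WEP) of Hirai~\cite{Hirai}.
Oki~\cite{Oki} covered both examples with one theorem on split DVSFs. The
purpose of this paper is to give a short proof of that theorem.

\subsection{Computational Model}

We work in the model of~\cite{Oki}. Let $R:=\{a\in F\mid v(a)\ge0\}$ and fix a
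\emph{uniformizer} $\pi$, that is, an element with $v(\pi)=1$. The elements of
positive valuation form the two-sided ideal $R\pi=\pi R$ of $R$. We assume that
$F$ is \emph{split}: some skew subfield $K\subseteq R$, the \emph{coefficient
skew subfield}, satisfies $R=K\oplus R\pi$ as additive groups. Each $a\in R$
then has a unique \emph{$\pi$-adic expansion} $a=\sum_{d\ge0}a_d\pi^d$ with
$a_d\in K$. This notation means that $a-\sum_{d<\mu}a_d\pi^d\in R\pi^\mu$ for
every $\mu$; completeness of $F$ is not assumed. Maps $\delta_k\colon K\to K$
are defined by
\begin{equation}\label{eq:commute}
  \pi u=\sum_{k\ge0}\delta_k(u)\pi^{k+1}\qquad(u\in K).
\end{equation}
An arithmetic operation in $K$ and an evaluation of any $\delta_k$ each take
unit time. No oracle for $\delta_0^{-1}$ is provided, so we must never multiply
by $\pi^{-1}$ from the left.

As in~\cite{Oki}, $\omega\in[2,3]$ is an exponent such that multiplication and
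Gaussian elimination of $N\times N$ matrices over $K$ take $\Ord(N^\omega)$
time.\footnote{Any exponent above $2$ that is valid for multiplication is valid
for elimination, by the usual block recursion (cf.~\cite{IMH}). To reduce
$m\le N$ rows, reduce the upper half, clear its pivot columns from the lower
half, reduce the lower half, and clear its pivot columns from the upper half.
The cost satisfies $T(m)=2T(m/2)+\Ord(Nm^{\omega-1})$, and commutativity plays
no role.}

\subsection{Contributions}

We prove the following.

\begin{theorem}\label{thm:main}
Let $F$ be a split DVSF with uniformizer $\pi$ and coefficient skew subfield
$K$. Suppose that we are given an integer $M\ge1$ and a matrix
$A=\sum_{d=0}^lA_d\pi^d$ with $A_0,\dots,A_l\in K^{n\times n}$. Each of the
following algorithms outputs $\zeta(A)$ if $\zeta(A)\le M$, and otherwise
reports that $\zeta(A)>M$:
\begin{enumerate}[label=\textup{(\arabic*)}]
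\item combinatorial relaxation, in $\Ord(M^3n^2+M^2n^\omega+Mn^{2.5})$ time;
\item matrix expansion, in $\Ord(M^3n^2+M^\omega n^\omega)$ time;
\item deflation by null vectors, in $\Ord(M^3n^2+Mn^\omega)$ time.
\end{enumerate}
\end{theorem}

The main theorem of Oki~\cite[Section~1.4]{Oki} consists of (1) and (2) under
the promise that $\zeta(A)\le M$ or $A$ is singular. Under that promise, the
report $\zeta(A)>M$ means $\zeta(A)=+\infty$. (A promise with $M=0$ also holds
with $M=1$.) The bound in (3) is at most each of the other two.

The proof in~\cite{Oki} first constructs the Smith--McMillan form over $F$ and
identifies its exponents through valuations of minors. For (1), it then uses
duality and complementarity for the assignment problem, shows that an
implementable algorithm simulates an idealized one, and justifies the
truncation of series by comparing two Smith--McMillan forms. For (2), it
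evaluates the ranks of expanded matrices on the Smith--McMillan form and passes
to $\zeta$ by Legendre conjugacy.

We replace these steps with three elementary lemmas. The first says that
$\zeta\ge0$ on matrices over $R$, with equality exactly when the constant term
is nonsingular. The other two concern a \emph{deflation} $C\mapsto C'$ with an
integer parameter $c$. They give
\[
  \zeta(C)=c+\zeta(C')
  \qquad\text{and, for a suitable deflation,}\qquad
  \kappa_{\mu+1}(C)=c+\kappa_\mu(C'),
\]
where $\kappa_\mu$ is the corank of the $\mu$th expanded matrix. The first
identity proves (1) and (3). Since the two recursions agree, (2) follows as
well. Truncation becomes a matter of counting: a deflation with $c\ge1$ loses
one coefficient, and it also reduces by at least one the number of coefficients
still needed.

Oki's two companion results are short consequences.

\begin{corollary}\label{cor:skew}
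Let $B$ be an $n\times n$ matrix with entries of degree at most $l\ge1$ in a
skew polynomial ring $K[s;\sigma,\delta]$. With oracles for $\sigma^{-1}$ and
$\delta$, the three algorithms compute $\deg\Det B$ in
$\Ord(l^2n^{\omega+2})$, $\Ord(l^\omega n^{2\omega})$ and $\Ord(l^2n^4)$ time,
respectively.
\end{corollary}

\begin{corollary}\label{cor:wep}
The nc-WEP for an $n\times n$ matrix of degree $l$ with $m$ symbols has a
deterministic algorithm using $\mathrm{poly}(n,m,l)$ arithmetic operations in
the ground field. Over $\mathbb Q$, its running time is polynomial in the
bit-length of the list of coefficient matrices.
\end{corollary}

\subsection{Related Work}

Combinatorial relaxation is due to Murota~\cite{Murota}. Matrix expansion goes
back to Van Dooren--Dewilde--Vandewalle~\cite{VDV} and
Moriyama--Murota~\cite{MM}. Their extensions to split DVSFs are
Oki's~\cite{Oki}; the earlier paper~\cite{OkiICALP} treats the nc-WEP, also
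through Legendre conjugacy.

Deflation has several precedents. When $\pi$ is central, it is the step of
Hirai's Deg-Det algorithm~\cite{Hirai}, which is already understood as a
simplified combinatorial relaxation (see~\cite[Section~2.2]{HIOS}). Our
correctness argument in Section~\ref{sec:relax} follows that of Deg-Det. The
device of placing $\pi$ only on the left and $\pi^{-1}$ only on the right comes
from~\cite[Section~5.3]{Oki}. Eliminating with one null vector at a time is
familiar from row reduction of operator matrices~\cite{Abramov,BCL}.
Lemma~\ref{lem:basic} is known; it is derived from the Smith--McMillan form
in~\cite{Hirai,Oki}.

For complex rational matrices, Lemma~\ref{lem:rank} is the recursion behind the
Toeplitz rank search of~\cite{VDV}. It is obtained there by rearranging a block
Toeplitz matrix; see the account in~\cite[Section~3.2]{NVD}. Expanded matrices
over a DVSF need not be Toeplitz, and we argue with the row module instead.

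Our contribution is to carry this recursion over to split DVSFs and to show that
one operation accounts for both algorithms, including their precision
requirements. The other results of~\cite{Oki}, such as the Legendre conjugacy
for minors of all sizes, are neither used nor reproved.

\subsection{Organization}

Section~\ref{sec:prelim} collects rules for expansions and for $\zeta$.
Section~\ref{sec:relax} proves parts (1) and (3) of Theorem~\ref{thm:main}, and
Section~\ref{sec:expand} proves part (2). The corollaries are derived in
Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

Write $[n]:=\{1,\dots,n\}$, and let $I_n$ be the identity matrix. Vectors are
row vectors, and the rank of a matrix over $K$ is the dimension of its left row
space.

\subsection{Expansions in Split DVSFs}

For an element, vector or matrix $C$ over $R$, we write $C_d$ for the
coefficient of $\pi^d$ in its entrywise expansion. The map $a\mapsto a_0$ is a
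ring homomorphism $R\to K$, because $K$ is a subring and $R\pi$ is an ideal.
For $a,b\in R$ and $u\in K$, uniqueness of expansions gives
\begin{enumerate}[label=(E\arabic*),leftmargin=3.5em]
\item\label{E1} $(a+b)_d=a_d+b_d$ and $(ua)_d=ua_d$,
\item\label{E2} $(a\pi)_0=0$ and $(a\pi)_{d+1}=a_d$,
\item\label{E3} $(\pi a)_0=0$ and $(\pi a)_{d+1}=\sum_{k=0}^d\delta_k(a_{d-k})$.
\end{enumerate}
For~\ref{E3}, substitute~\eqref{eq:commute} into $\pi a=\sum_j(\pi a_j)\pi^j$.

Let $\tau\ge M$ bound the time needed to compute $(\pi a)_0,\dots,(\pi a)_M$
from $a_0,\dots,a_M$. By~\ref{E3}, we can take $\tau=\Ord(M^2)$. We state
running times in terms of $\tau$, since it is smaller for skew polynomials.

\subsection{Matrices over DVSFs}

The Dieudonn\'e determinant is a group homomorphism
$\GL_n(F)\to F^\times/[F^\times,F^\times]$. It sends a triangular matrix to the
class of the product of its diagonal entries, and a permutation matrix to the
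class of its sign~\cite{Dieudonne}, \cite[Section~9.2]{Cohn03}. Hence, for
singular and nonsingular matrices alike,
\begin{enumerate}[label=(Z\arabic*),leftmargin=3.5em]
\item\label{Z1} $\zeta(BC)=\zeta(B)+\zeta(C)$,
\item\label{Z2} $\zeta(T)=\sum_iv(T_{ii})$ for triangular $T$, and $\zeta$
vanishes on permutation matrices.
\end{enumerate}
We need no other property of $\Det$.

\begin{lemma}\label{lem:basic}
Every $C\in R^{n\times n}$ satisfies $\zeta(C)\ge0$. Equality holds if and only
if $C_0$ is nonsingular.
\end{lemma}

\begin{proof}
If the first column of $C$ is nonzero, swap an entry $a$ of least valuation in
that column into the top row. Any other entry $b$ of the column has
$ba^{-1}\in R$, and we clear it by subtracting $ba^{-1}$ times the top row.
Whether or not the column was zero, continue on the last $n-1$ rows and columns.
The result is an upper triangular matrix $T=EC$ over $R$, where $E$ is a product
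of row swaps and elementary matrices over $R$. Thus $\zeta(E)=0$, and $E_0$ is
nonsingular because $E$ is invertible over $R$. We get
$\zeta(C)=\sum_iv(T_{ii})\ge0$. Equality means that the triangular matrix
$T_0=E_0C_0$ has no zero on its diagonal, that is, that $C_0$ is nonsingular.
\end{proof}

\section{Combinatorial Relaxation Algorithm}\label{sec:relax}

\subsection{Deflation}

For $I\subseteq[n]$, let $P_I$ be the diagonal matrix whose $i$th diagonal entry
is $\pi$ for $i\in I$ and $1$ for $i\notin I$. A \emph{cover} of
$C\in R^{n\times n}$ is a triple $(U,I,J)$, with $U\in\GL_n(K)$ and
$I,J\subseteq[n]$, such that every nonzero entry of $UC_0$ has its row in $I$ or
its column in $J$. The \emph{deficiency} of the cover and the \emph{deflation}
of $C$ along it are
\[
  c:=n-|I|-|J|\qquad\text{and}\qquad C':=P_I\,UC\,P_J\,\pi^{-1}.
\]

\begin{lemma}\label{lem:deflate}
The matrix $C'$ lies in $R^{n\times n}$, and $\zeta(C)=c+\zeta(C')$. For
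$m\le M$, the coefficients $C'_0,\dots,C'_{m-1}$ can be computed from the
products $UC_0,\dots,UC_m$ in $\Ord(\tau n^2)$ time.
\end{lemma}

\begin{proof}
The $(i,j)$ entry of $P_IUCP_J$ has positive valuation. Indeed, it contains a
factor $\pi$ if $i\in I$ or $j\in J$, and otherwise its constant term is a zero
entry of $UC_0$. Hence $C'$ is a matrix over $R$. Lemma~\ref{lem:basic} gives
$\zeta(U)=0$, so $\zeta(C')=|I|+\zeta(C)+|J|-n$ by~\ref{Z1} and~\ref{Z2}.

Finally, $(UC)_d=UC_d$ by~\ref{E1}. Left multiplication by $P_I$ costs at most
$\tau$ per entry, and right multiplication by $P_J$ shifts coefficients
by~\ref{E2}. This yields the coefficients of $P_IUCP_J$ up to index $m$, and
$C'_d=(P_IUCP_J)_{d+1}$.
\end{proof}

\subsection{Algorithm}

\begin{enumerate}[label=\textbf{Phase \arabic*.},start=0,leftmargin=5.5em]
\item Set $C\gets A$ and $\gamma\gets0$.
\item If $\gamma>M$, report $\zeta(A)>M$ and stop.
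\item Either verify that $C_0$ is nonsingular, output $\gamma$ and stop, or find
a cover of $C$ with deficiency $c\ge1$.
\item Set $C\gets C'$ and $\gamma\gets\gamma+c$, and return to Phase~1.
\end{enumerate}
Only the coefficients $C_0,\dots,C_{M-\gamma}$ of the current matrix are stored.

\begin{proposition}\label{prop:correct}
For any choice of covers, the algorithm gives the correct answer after at most
$M+1$ deflations.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deflate}, the relations $C\in R^{n\times n}$ and
$\zeta(A)=\gamma+\zeta(C)$ hold throughout. Lemma~\ref{lem:basic} then gives
$\zeta(A)\ge\gamma>M$ if we stop in Phase~1, and $\zeta(A)=\gamma\le M$ if we
stop in Phase~2. Each deflation increases $\gamma$, which bounds their number.
The stored coefficients suffice: Phase~2 reads only $C_0$, and
Lemma~\ref{lem:deflate} computes $C'_d$ exactly for all $d\le M-\gamma-1$, hence
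for all $d\le M-\gamma-c$.
\end{proof}

It remains to carry out Phase~2. We give two rules.

\paragraph{Matching rule.}
Associate with a matrix over $K$ the bipartite graph that joins row $i$ to column
$j$ when the $(i,j)$ entry is nonzero. If the graph of $C_0$ has no perfect
matching, put $U:=I_n$. Otherwise, run Gaussian elimination on $C_0$. This
either shows that $C_0$ is nonsingular or gives $U\in\GL_n(K)$ such that $UC_0$
has only $\rank C_0<n$ nonzero rows. Whenever $U$ has been chosen, the graph of
$UC_0$ has no perfect matching. By K\H{o}nig's
theorem~\cite[Theorem~16.2]{Schrijver}, a minimum vertex cover $(I,J)$ of this
graph has $|I|+|J|<n$. Use $(U,I,J)$.

\paragraph{Null-vector rule.}
Gaussian elimination either shows that $C_0$ is nonsingular or gives a nonzero
$u\in K^n$ with $uC_0=0$. Choose $i$ such that the $i$th entry of $u$ is
nonzero, and let $U$ be $I_n$ with its $i$th row replaced by $u$. Then $U$ is
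nonsingular and the $i$th row of $UC_0$ is zero. Use
$(U,[n]\setminus\{i\},\varnothing)$, which has deficiency $1$.

\begin{remark}
With the matching rule, this is the combinatorial relaxation algorithm
of~\cite[Section~5.3]{Oki}. That algorithm keeps dual variables $p,q$ for an
assignment problem, which stand for scaling row $i$ on the left by $\pi^{-p_i}$
and column $j$ on the right by $\pi^{-q_j}$. Its tight edges are the nonzero
entries in the constant term of the scaled matrix. Given a vertex cover $(I,J)$
of these edges, it lowers $p_i$ by one for $i\in I$ and raises $q_j$ by one for
$j\notin J$. This multiplies the scaled matrix by $P_I$ on the left and by
$P_J\pi^{-1}$ on the right, and it adds $n-|I|-|J|$ to the dual objective, just
as Phase~3 does. Elimination is invoked when the tight edges contain a perfect
matching. The only difference is that~\cite{Oki} records consecutive scalings
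in $p,q$ and applies them together.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1) and (3)]
By Proposition~\ref{prop:correct}, we only need the cost of one of the
$\Ord(M)$ iterations.

Under the matching rule, maximum matchings and minimum vertex covers take
$\Ord(n^{2.5})$ time~\cite{HK}. The elimination and the products $UC_d$ take
$\Ord(Mn^\omega)$ time. Adding the cost in Lemma~\ref{lem:deflate}, we obtain
the total
\begin{equation}\label{eq:time1}
  \Ord(M\tau n^2+M^2n^\omega+Mn^{2.5}).
\end{equation}

Under the null-vector rule, the elimination takes $\Ord(n^\omega)$ time. Each
product $UC_d$ takes $\Ord(n^2)$ time, since only one row changes. As
$\tau\ge M$, the total is
\begin{equation}\label{eq:time3}
  \Ord(M\tau n^2+Mn^\omega).
\end{equation}
Now put $\tau=\Ord(M^2)$.
\end{proof}

\section{Matrix Expansion Algorithm}\label{sec:expand}

\subsection{Expanded Matrices}

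For $C\in R^{n\times n}$ and $\mu\ge0$, the \emph{expanded matrix} and its
corank are
\[
  \Omega_\mu(C):=\bigl((\pi^iC)_d\bigr)_{0\le i,d<\mu}\in K^{\mu n\times\mu n},
  \qquad
  \kappa_\mu(C):=\mu n-\rank\Omega_\mu(C).
\]
In particular, $\kappa_0(C)=0$. For $y\in R^n$, put
$[y]_\mu:=(y_0,\dots,y_{\mu-1})\in K^{\mu n}$. If $x\in R^n$, then $xC$ and
$\sum_{i<\mu}x_i(\pi^iC)$ agree modulo $\pi^\mu$, so~\ref{E1} gives
$[xC]_\mu=[x]_\mu\,\Omega_\mu(C)$. The row space of $\Omega_\mu(C)$ is therefore
\[
  W_\mu(C):=\{[y]_\mu\mid y\in R^nC\}.
\]

Let $r:=\rank C_0$. Choose $U\in\GL_n(K)$ such that the first $r$ rows of $UC_0$
are independent and the others are zero. We call $(U,[r],\varnothing)$ an
\emph{echelon cover} of $C$. Its deficiency is $c=n-r$, which may be zero.

\begin{lemma}\label{lem:rank}
If $C'$ is the deflation of $C$ along an echelon cover, then
$\kappa_{\mu+1}(C)=c+\kappa_\mu(C')$ for all $\mu\ge0$.
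\end{lemma}

\begin{proof}
The elements of $R^nC$ are the vectors $y=xUC$ with $x\in R^n$. Their constant
terms $y_0=x_0UC_0$ form a space of dimension $r$. Moreover, $y_0=0$ if and only
if the first $r$ entries of $x$ lie in $R\pi$, that is, $x\in R^nP_{[r]}$. Hence
\[
  \{y\in R^nC\mid y_0=0\}=R^nP_{[r]}UC=R^nC'\pi .
\]
Project $W_{\mu+1}(C)$ onto its first $n$ coordinates. The image has dimension
$r$. The kernel consists of the vectors $[z\pi]_{\mu+1}=(0,[z]_\mu)$ with
$z\in R^nC'$, so it is isomorphic to $W_\mu(C')$. Thus
$\rank\Omega_{\mu+1}(C)=r+\rank\Omega_\mu(C')$. Subtract both sides from
$(\mu+1)n$.
\end{proof}

\subsection{Reduction and Algorithm}

\begin{proposition}\label{prop:stable}
For $A\in R^{n\times n}$, the sequence $0=\kappa_0(A),\kappa_1(A),\dots$
increases strictly until it takes the value $\zeta(A)$, and is constant from
then on. If $A$ is singular, it increases strictly forever.
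\end{proposition}

\begin{proof}
Put $C^{(0)}:=A$. Let $C^{(k+1)}$ be the deflation of $C^{(k)}$ along an echelon
cover, and let $c_k$ be the deficiency of that cover. Repeated use of
Lemmas~\ref{lem:rank} and~\ref{lem:deflate} gives
\[
  \kappa_\mu(A)=c_0+\dots+c_{\mu-1},
  \qquad
  \zeta(A)=\kappa_\mu(A)+\zeta\bigl(C^{(\mu)}\bigr).
\]
By Lemma~\ref{lem:basic}, $\zeta(C^{(\mu)})\ge0$, with equality exactly when
$c_\mu=0$. So $\kappa_\mu(A)\le\zeta(A)$, with equality exactly when
$\kappa_{\mu+1}(A)=\kappa_\mu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
The terms of the sequence in Proposition~\ref{prop:stable} are integers. Hence
\[
  \kappa_M(A)=\kappa_{M+1}(A)=\zeta(A)\quad\text{if }\zeta(A)\le M,
  \qquad
  \kappa_{M+1}(A)>M\quad\text{if }\zeta(A)>M.
\]
It therefore suffices to compute $\kappa_{M+1}(A)$ and compare it with $M$. The
algorithm of~\cite[Section~6.3]{Oki} computes $\kappa_M(A)$ as well, outputs it
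if $\kappa_M(A)=\kappa_{M+1}(A)$, and declares $A$ singular otherwise. Under the
promise of~\cite{Oki} this is correct too, since a singular $A$ has
$\kappa_M(A)<\kappa_{M+1}(A)$.

To build $\Omega_{M+1}(A)$, which contains $\Omega_M(A)$, we multiply the $n^2$
entries of $A$ by $\pi$ from the left $M$ times, keeping the coefficients up to
index $M$. Together with the rank computations, this takes time
\begin{equation}\label{eq:time2}
  \Ord(M\tau n^2+M^\omega n^\omega),
\end{equation}
and $\tau=\Ord(M^2)$ gives the stated bound.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Skew Polynomial Matrices}

Let $\sigma$ be an automorphism and $\delta$ a left $\sigma$-derivation of a skew
field $K$. The ring $K[s;\sigma,\delta]$ consists of polynomials in $s$ subject
to $su=\sigma(u)s+\delta(u)$ for $u\in K$, and it admits division with
remainder~\cite{Ore}. Its skew field of fractions is a split DVSF with
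$v=-\deg$, uniformizer $\pi=s^{-1}$ and coefficient skew subfield
$K$~\cite[Chapter~2]{Cohn95}.

\begin{proof}[Proof of Corollary~\ref{cor:skew}]
Write $B=\sum_{d=0}^lB^{[d]}s^d$ with $B^{[d]}\in K^{n\times n}$, and put
\[
  A:=Bs^{-l}=\sum_{d=0}^lB^{[l-d]}\pi^d .
\]
Then $\zeta(A)=ln-\deg\Det B$. The Euclidean algorithm, applied to one column
after another, makes $B$ triangular by row swaps and elementary row operations
over $K[s;\sigma,\delta]$. If $B$ is nonsingular, the resulting diagonal entries
are nonzero polynomials, so $\deg\Det B\ge0$. Thus $A$ is singular or
$\zeta(A)\le M:=ln$.

For $a\in R$ and $b:=\pi a$, we have $b_0=0$. Comparing coefficients in $sb=a$
gives $b_{d+1}=\sigma^{-1}(a_d-\delta(b_d))$, so we can take $\tau=\Ord(M)$.
Substitute these values of $M$ and $\tau$ into~\eqref{eq:time1},
\eqref{eq:time2} and~\eqref{eq:time3}.
\end{proof}

\subsection{Weighted Edmonds' Problem}

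A \emph{linear matrix} over a field $L$ is an expression
$H_0+H_1x_1+\dots+H_mx_m$ with $H_0,\dots,H_m\in L^{N\times N}$. We view it over
the free skew field $K$ generated over $L$ by the noncommuting symbols
$x_1,\dots,x_m$. Ivanyos--Qiao--Subrahmanyam~\cite[Theorem~1.5 and
Corollary~1.7]{IQS} proved that its rank over $K$ can be computed
deterministically with $\mathrm{poly}(N,m)$ arithmetic operations in $L$, and in
time polynomial in the bit-length when $L=\mathbb Q$. (They assume $H_0=0$;
multiplying $H_0$ by a new symbol preserves the rank~\cite{FR}.)

The nc-WEP asks for $\deg\Det B$, where $B=\sum_{d=0}^lB^{[d]}s^d$, each
$B^{[d]}$ is an $n\times n$ linear matrix, and $s$ is central.

\begin{proof}[Proof of Corollary~\ref{cor:wep}]
As in the preceding proof, $A:=Bs^{-l}$ is singular or has $\zeta(A)\le M:=ln$.
By Proposition~\ref{prop:stable}, $B$ is singular if $\kappa_{M+1}(A)>M$, and
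$\deg\Det B=ln-\kappa_{M+1}(A)$ otherwise. Since $\pi=s^{-1}$ is central, each
block of $\Omega_{M+1}(A)$ is zero or a copy of some $B^{[d]}$. Hence
$\Omega_{M+1}(A)$ is a linear matrix of order $n(ln+1)$ whose coefficients are
zeros or copies of input coefficients. One call to the algorithm of~\cite{IQS}
gives its rank.
\end{proof}

\end{document}
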